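\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}

\title[A sharp endpoint bound for Ricci curvature integrals]{A sharp endpoint bound for Ricci curvature integrals on possibly collapsed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
On a unit ball of volume $V$ in a complete manifold with a lower Ricci bound, the integral of $\min\{|\Ric|,\lambda\}$ is at most $C(n)\sqrt{\log(1+\lambda V)}$. The square root is optimal. This gives $L^p$ bounds for every $p<1$, with the best power of $V$ and the best rate as $p\to1$.
\end{abstract}
\maketitle

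\section{Introduction}
We prove the following estimate.

\begin{theorem}\label{main}
Let $(M^n,g)$ be complete, with $\Ric\ge-1$ on $B(p_0,2)$, and put $V=\Vol B(p_0,1)$. For every $\lambda>0$,
\begin{equation}\label{endpoint}
\int_{B(p_0,1)}\min\{|\Ric|,\lambda\}\le C(n)\sqrt{\log(1+\lambda V)}.
\end{equation}
In particular, the same quantity bounds $\lambda\Vol(B(p_0,1)\cap\{|\Ric|>\lambda\})$, and
\begin{equation}\label{Lp}
\int_{B(p_0,1)}|\Ric|^p\le\frac{C(n)}{\sqrt{1-p}}\,V^{1-p}\qquad(0<p<1).
\end{equation}
For each $n\ge3$, the square roots in these three bounds and the exponent of $V$ in \eqref{Lp} are optimal.
\end{theorem}

Smith \cite{Sm} bounded the integral in \eqref{Lp} by $C(n,p)V^{1-2p}$ for $p<1/2$. Under a global lower Ricci bound, Hu, Huang and Liu \cite{HHL} improved the exponent to $1-p$ in the same range, and left the case $p=1/2$ open. They also proved the sharp $L^1$ bound $C/V$ and showed that a weak $L^1$ bound can fail. With a lower volume bound, the range $p<1$ is due to Jiang and Naber (see \cite{Na,CM}), and $p=1$ to Xu \cite{Xu} for $\Ric\ge0$ and to \cite{HHL} in general. An $L^1$ bound independent of the volume holds under a lower sectional curvature bound \cite{Pe}, but not under a lower Ricci bound \cite{HZ,Xu2,Ch}. Theorem \ref{main} gives the exact rate at which it fails.

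The proof reduces to the case $\Ric\ge0$, where it suffices to estimate the scalar curvature $R$. Call $(x,r)$ a \emph{$(j,\sigma)$-product} if $B(x,r/\sigma)$ has pointed Gromov--Hausdorff distance less than $\sigma r$ from a ball of the same radius in some length space $\R^j\times Y$. The logarithm comes from products with $j=n-2$.

\begin{lemma}\label{neck}
For $n\ge3$ there are $\sigma_0,C>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that the following holds. Let $\sigma\le\sigma_0$, let $(o,1)$ be an $(n-2,\sigma)$-product, and let $\Ric\ge0$ on $B(o,1/\sigma)$. Put $V=\Vol B(o,1)$. There are finitely many closed balls $B_i$, centered in $\overline B(o,1)$ and of radii $r_i<1/2$, such that for all $s,\lambda>0$
\begin{gather}
\sum_{r_i<s}r_i^{n-2}\Big(1+\frac{\Vol B_i}{Vr_i^n}\Big)^{1/16}\le\omega(\min\{s,\sigma\}),\label{exits}\\
\int_{B(o,1)\setminus\bigcup B_i}\min\{R,\lambda\}\le C\sqrt{\log(2+\lambda V)}.\label{offexits}
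\end{gather}
\end{lemma}

To explain the square root, let $1/D$ and $e$ be the Jacobian and the Bochner energy of a splitting map at a given scale. Then $D^2$ grows by about $D^2e$ from one dyadic scale to the next. We show that $D^2e$ stays bounded on average, so $D$ is on average at most $C\sqrt j$ after $j$ scales. A second ingredient, lemma \ref{green}, lets us blow up any counterexample until lemma \ref{neck} applies. We deduce the theorem in section 3 and prove the lemmas afterwards.

At noncollapsed scales we use the theorem of Xu quoted below. Several other ideas are borrowed. Necks and the control of splitting maps by volume pinching come from \cite{CJN}. Comparing the Jacobian with the volume ratio with coefficient one is the mechanism of the $L^1$ bound in \cite{HHL}. The supremum normalization and the warped product in section 3 are also used there, and arguments by maximal splitting appear in \cite{An,HHL}. Completing $n-1$ directions, and recovering the last Ricci component from a divergence identity, are steps in \cite{Xu}. We prove the versions that we need.

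\section{Notation and Preliminaries}

Unless stated otherwise, $n\ge3$, $k=n-2$, $K=10^4n$, and all balls lie well inside a region where $\Ric\ge0$. The constants $C,c>0$ depend only on $n$, and $a\approx b$ means $cb\le a\le Cb$. We write $|A|$ for volume, $d_x=d(x,\cdot)$, and $\Phi(t)=\sqrt{\log(2+t)}$. Repeated indices are summed.

A \emph{limit space} is a pointed measured limit, with normalized volumes, of $n$-manifolds having $\Ric\ge0$ on balls whose radii tend to infinity. It is an $\mathrm{RCD}(0,n)$ space. On manifolds and $\mathrm{RCD}(0,N)$ spaces we freely use volume comparison, the Poincar\'e, segment, mean value and Harnack inequalities, the Cheng--Yau gradient estimate, and cutoff functions with bounded Laplacian. We also use the following facts.
\begin{itemize}
\item[(F1)] A convergent sequence of such spaces has a limit $\R^j\times Y$ if and only if it carries, on larger and larger balls, harmonic maps to $\R^j$ whose Gram matrices tend to $I$ in $L^1_{loc}$. The maps subconverge to the projection, the measure splits, and $Y$ is a point or is $\mathrm{RCD}(0,N-j)$ \cite{CC1,Gi,BPS}.
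\item[(F2)] A collapsed limit of $n$-manifolds has Hausdorff dimension at most $n-1$. In a noncollapsed limit, volumes converge and no tangent cone is a half-space. If a ball has almost maximal volume, then the concentric ball of one tenth the radius lies in an open topological ball \cite{CC2}.
\item[(F3)] An $\mathrm{RCD}(0,2)$ space of Hausdorff dimension at most one is a point, a circle, or a closed interval (possibly unbounded), with locally concave density \cite{KL}. An $\mathrm{RCD}(0,N)$ space with $m(B(x,r))=cr^N$ for all $r$ is a metric cone with vertex $x$ \cite{DG}. Almost every point of an $\mathrm{RCD}(0,N)$ space has a unique tangent cone, which is Euclidean \cite{MN}.
\end{itemize}

Fix a smooth nonincreasing $\varphi\ge0$, constant on $[0,\frac12]$ and zero on $[1,\infty)$, with $\int_{\R^n}\varphi(|z|)dz=1$. Put $\psi=\varphi/\varphi(0)$. Let $\Sigma_x=n\,d\!\Vol-\Delta(d_x^2/2)$, a nonnegative measure, and
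\[
v(x,r)=r^{-n}\int\varphi(d_x/r),\qquad
\delta(x,r)=-r\partial_r\log v=\frac{\int\varphi(d_x/r)\,d\Sigma_x}{\int\varphi(d_x/r)}.
\]
Thus $v\le1$, $v\approx r^{-n}|B(x,r)|$, and $\delta(x,r)\le C\log(v(x,r)/v(x,2r))$.

\begin{theorem}[Xu {\cite[Theorem 1.2]{Xu}}]\label{xu}
Suppose that $\Ric\ge0$ on $B(x,4r)$ and that $\Theta=|B(x,2r)|/(\omega_n(2r)^n)\ge a>0$, where $\omega_n$ is the volume of the Euclidean unit ball. Then
$\int_{B(x,r)}R\le C(n,a)(1-\Theta)r^k$.
\end{theorem}

Note that $\Theta\ge v(x,4r)$. We next record some elliptic estimates. If $B(x,3r)$ is not the whole space and $F$ has zero boundary values on $B(x,2r)$, the standard estimate for measure data reads
\begin{equation}\label{dir}
\int(r^{-2}|F|+r^{-1}|\nabla F|)\le C\int|\Delta F|.
\end{equation}
Let $\osc_sF$ be the mean of $|F-\fint_{B(x,s)}F|$ on $B(x,s)$. Harmonic replacement and the gradient estimate give, for $\vartheta<1/4$,
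\begin{equation}\label{camp}
\osc_{\vartheta s}F\le C\vartheta\osc_sF+C_\vartheta s^2\fint_{B(x,s)}|\Delta F|.
\end{equation}
If $F$ is subharmonic, a cutoff and the weak Harnack inequality give
\begin{equation}\label{wolff}
s^2\fint_{B(x,s)}\Delta F\le C\Big(\sup_{B(x,4s)}F-\sup_{B(x,s)}F\Big).
\end{equation}

Suppose that $\delta=\delta(x,10)$ is small. Solve $\Delta q_0=\Sigma_x$ on $B(x,2)$ with zero boundary values, and put $q=d_x^2/2+q_0$. Then $\Delta q=n$ and
\[
Q_*:=|\nabla^2q-g|^2+\Ric(\nabla q,\nabla q)=\tfrac12\Delta(|\nabla q|^2-2q).
\]
We call $q$ the \emph{Poisson function} of $x$. On $B(x,1)$ it satisfies
\begin{equation}\label{poisson}
\begin{gathered}
|\nabla q|\le C,\qquad \fint(|q_0|+|\nabla q_0|+Q_*)\le C\delta,\\
|q_0|\le C\delta^c,\qquad \fint(q_0^2+|\nabla q_0|^2)\le C\delta^{1+c}.
\end{gathered}
\end{equation}
The first line follows from \eqref{dir}, the subharmonicity of $|\nabla q|$, and a cutoff. A Lipschitz function with small mean absolute value is uniformly small. The last bound follows by testing the equation with $q_0$ times a cutoff.

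Let $0\le\chi\le1$ be a Lipschitz cutoff, and let $\xi$ be a unit field defined up to sign on $\{\chi>0\}$. Write $\nabla^\perp\xi$ for its derivative in directions orthogonal to $\xi$. For $X=\chi\xi$ we have $\int\Ric(X,X)=\int((\dv X)^2-\tr(\nabla X\circ\nabla X))$. Expanding in principal $2\times2$ minors gives
\begin{equation}\label{reilly}
\int\chi^2\Ric(\xi,\xi)\le C\int_{\{\chi>0\}}\big(|\nabla^\perp\xi|^2+|\nabla\chi|^2+|\nabla\chi||\nabla_\xi\xi|\big).
\end{equation}

Finally, a \emph{chart} at $(x,r)$ is a map $f:B(x,20r)\to\R^{n-1}$ with constant Laplacians $\Delta f_a=n\mathbf c_a$, whose Gram matrix $P_f$ has mean $I$, and for which $E(f)+r|\mathbf c|\le\epsilon_1$. Here
\[
E(f)=r^2\fint_{B(x,20r)}\sum_a\big(|\nabla^2f_a-\mathbf c_ag|^2+\Ric(\nabla f_a,\nabla f_a)\big).
\]
Given $0<\epsilon<1/2$, let $\Omega_r$ be the set of points $y$ with the following property: whenever $s\le r$ and $v(y,s)\le\epsilon$, there is a chart at $(y,s)$ and $v(y,s/2)\ge2^{3/4}v(y,s)$.

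We can now state the two remaining lemmas. The second enters only through the proof of lemma \ref{neck}.

\begin{lemma}\label{green}
Let $(Y,d,m)$ be an $\mathrm{RCD}(0,N)$ space with $N\ge3$. For $\mathcal H^{N-2}$-almost every $y$, either $m(B(y,r))/r^N$ is bounded or every tangent cone at $y$ splits a line.
\end{lemma}

\begin{lemma}\label{flat}
There is $\epsilon_1=\epsilon_1(n)$ such that the following holds for every $\epsilon$. If $\Ric\ge0$ on $B(x,Kr)$, then
\[
\int_{\Omega_r\cap B(x,r)}R\le C_\epsilon v(x,r)^{1/2}r^k.
\]
If $f$ is a chart at $(x,r)$, the set $\mathcal D=B(x,2r)\cap\{|P_f-I|>1/10\}$ satisfies
\[
|\mathcal D|\le CE(f)|B(x,r)|,\qquad \int_{\Omega_r\cap\mathcal D}R\le C_\epsilon E(f)v(x,r)^{1/2}r^k.
\]
\end{lemma}

\section{Proof of theorem 1.1 assuming lemmas 1.1, 2.1, 2.2}

\begin{proof}
We first show that if $\Ric\ge0$ on $B(x,10r)$, then
\begin{equation}\label{nonneg}
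\int_{B(x,r)}\min\{R,\lambda\}\le Cr^k\Phi(\lambda r^{-k}|B(x,r)|).
\end{equation}
Let $A(T)$ be the best constant over all manifolds and balls with $\lambda r^2\le T$. It is at most $CT$. Suppose that $A_i=A(i)\to\infty$. Choose balls $B(x_i,1)$ of volume $V_i$, and levels $\lambda_i\le i$, realizing at least $A_i/2$. Necessarily $\lambda_iV_i\to\infty$. The measures
\[
\mu_i=\frac{\mathbf 1_{B(x_i,1)}\min\{R,\lambda_i\}}{A_i\Phi(\lambda_iV_i)}\,d\!\Vol
\]
have mass between $1/2$ and $1$. For balls $B$ of radius $s\le1/2$ meeting their support,
\begin{equation}\label{frost}
\mu_i(B)\le s^k\frac{\Phi(\lambda_is^{-k}|B|)}{\Phi(\lambda_iV_i)}\le Cs^k\Big(1+\frac{|B|}{V_is^n}\Big)^{1/16}.
\end{equation}
Pass to a limit of the balls $\overline B(x_i,3)$. The first inequality shows that the limit measure $\mu\ne0$ satisfies $\mu(B(y,s))\le Cs^k$.

Call a measure \emph{thin} if, for every $(k,\sigma)$-product $(y,r)$ with $\sigma\le\sigma_0$, its restriction to $B(y,r)$ is carried by closed balls whose radii satisfy
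\[
\sum_{r_l<sr}r_l^k\le\omega(\min\{s,\sigma\})r^k\qquad\text{for all }s>0.
\]
Our $\mu$ has this property for the pairs near its support with $r/\sigma\le1/2$. Indeed, apply lemma \ref{neck} to the approximating balls. By \eqref{offexits}, the $\mu_i$-mass outside the exceptional balls tends to zero. For fixed $s$, boundedly many exceptional balls have radius at least $sr$, and these subconverge. By \eqref{exits} and \eqref{frost}, the others carry mass at most $C(r)\omega(s)$. Take a diagonal subsequence and let $s\to0$. The same argument shows that a limit of thin measures with a common bound $\mu(B(y,s))\le Cs^k$ is thin. Thinness is also preserved by restriction, rescaling, and multiplication by constants.

Given a compact set $Z$ with $\mu(Z)>0$, we \emph{blow up along $Z$} as follows. Choose $y\in Z$ and $r\le t$ realizing at least half of the supremum of $\mu(Z\cap B(y,r))/r^k$ over such pairs. Restrict $\mu$ to $Z\cap B(y,r)$, rescale to unit radius and unit mass, and let $t\to0$. We obtain a thin probability measure with $\mu(B(y,s))\le Cs^k$ on a limit space.

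Among all such measures on limit spaces, choose one whose space $\R^j\times Y$ has the largest $j$. If $j\ge k$, thinness with $\sigma\to0$ gives $\mu=0$. So $j<k$, and lemma \ref{green} applies to $Y$ with $N=n-j\ge3$. The product of $\R^j$ with an $\mathcal H^{N-2}$-null set is $\mathcal H^k$-null, hence $\mu$-null. By Egorov's theorem there is a compact set $Z$ of positive measure on which one of the two alternatives holds uniformly as $r\to0$. Blow up along $Z$.

If the tangent cones along $Z$ split $\R^{j+1}$, so does the blow-up, contradicting maximality. Otherwise $m(B(y,r))/r^n$ converges uniformly on $Z$ to a finite positive limit. By (F3), every point in the support of the new measure is then a cone vertex. Two distinct vertices lie on a line, so all vertices lie in one copy of the maximal Euclidean factor. The bound $\mu(B(y,s))\le Cs^k$ forces this factor to have dimension at least $k$, again a contradiction. This proves \eqref{nonneg}.

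Now let $n\ge2$ and $\Ric\ge-1$ on $B(p_0,2)$. Take a complete warped metric $\hat g$ on $\R\times M$ equal to $dt^2+\cos^2(2t)g$ for $|t|\le1/(4n)$. On this strip the mixed Ricci terms vanish, $\widehat\Ric(\partial_t,\partial_t)=4n$, and
\[
\widehat\Ric|_{TM}=\Ric+(4-4n\sin^22t)g\ge\Ric+2g.
\]
Thus $\widehat\Ric\ge0$ and $\hat R\ge|\Ric|$ over $B(p_0,2)$. Cover $[-r,r]\times B(p_0,1)$ by $C$ balls of a small radius $r=c(n)$. Each has volume at most $CV$, so \eqref{nonneg} in dimension $n+1$ gives \eqref{endpoint} for $\lambda V\ge1$. For $\lambda V\le1$ the trivial bound $\lambda V$ suffices. Since $t^p=p(1-p)\int_0^\infty\min\{t,\lambda\}\lambda^{p-2}d\lambda$, we get
\[
\int_{B(p_0,1)}|\Ric|^p\le V^{1-p}\Big(1+C(1-p)\int_1^\infty t^{p-2}\Phi(t)\,dt\Big),
\]
and \eqref{Lp} follows.

It remains to prove optimality. As observed in \cite{HHL}, the products $S^2(a)\times\R^{n-2}$ with $a\to0$ rule out a larger power of $V$. For the square roots we use collapsing spheres with two circle actions. Spheres of this kind occur in \cite[Theorem C]{HHL}. We give explicit ones because we need the size of their curvature. For an integer $N\ge1$, $0<b<1$ and $\phi,z\in\R/2\pi\mathbb Z$, let
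\[
g=a^2\Big(\frac{N^2db^2}{(1-b^{2N})^2}+d\phi^2\Big)+N^2b^2dz^2,\qquad
\frac{d\log a}{db}=-\frac{Nb(1+b^{2N})}{2(1-b^{2N})},\quad a(0)=1.
\]
The metric closes smoothly at $b=0$. Near $b=1$, the function $b$ is smooth in $a^2$ and the radial term is $4\,da^2/(b^2(1+b^{2N})^2)$. So $g$ is a smooth metric on $S^3$.

Put $\alpha=b^2(1+b^{2N})/2$ and $\beta=(1-b^{2N})/N$, and define $t$ by $db/dt=-\beta b$. Then $g=a^2b^2dt^2+a^2d\phi^2+N^2b^2dz^2$ and $(\log a)_t=\alpha$. The Ricci eigenvalues are $(ab)^{-2}$ times
\[
-\alpha_t=\beta(2\alpha+Nb^{2N+2}),\qquad\beta_t=2\beta b^{2N},\qquad-\alpha_t+\beta_t-2\alpha\beta,
\]
and are nonnegative. Since $a\le\exp(-Nb^2/4)$, the two expressions for the radial term bound the radial length by $C\sqrt N$. The circle $b=0$ has length $2\pi$, so the diameter is at most $C\sqrt N$. On $\{\frac12\le b^{2N}\le\frac34\}$ we have $a\approx a_*$ for a number $a_*$ with $\log(1/a_*)\approx N$. This region has volume $\approx Na_*^2$, and $|\Ric|\ge ca_*^{-2}$ on it. Divide lengths by $C\sqrt N$, so that the diameter is at most $1/2$. For $\lambda=cNa_*^{-2}$ we get
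\[
\lambda\Vol\{|\Ric|>\lambda\}\ge c\sqrt N,\qquad\log\lambda\le CN.
\]
For $p=1-1/N$ it follows that $\int|\Ric|^p\ge c(1-p)^{-1/2}$. Let $N\to\infty$, and multiply by $\R^{n-3}$ in higher dimensions.
\end{proof}

\section{Proofs of lemmas 1.1, 2.1, 2.2}

The proof of lemma \ref{neck} needs some preparation. A small $\epsilon=\epsilon(n)$ is chosen after all other constants except $\sigma_0$. Constants depending on it are written $C_\epsilon$. For a harmonic map $u$ to $\R^k$, put $P_{ab}=\langle\nabla u_a,\nabla u_b\rangle$ and
\[
Q_{ab}=\langle\nabla^2u_a,\nabla^2u_b\rangle+\Ric(\nabla u_a,\nabla u_b)=\tfrac12\Delta P_{ab}=\dv(\nabla^2u_a\nabla u_b).
\]
The matrix $Q$ is nonnegative, and we write $Q(A)=\int_AQ$. For a pair $(x,r)$ define
\begin{gather*}
G=\frac{\int\varphi(d_x/r)P}{\int\varphi(d_x/r)},\qquad u^{x,r}=G^{-1/2}(u-u(x)),\qquad e=r^2\fint_{B(x,Kr)}\tr(G^{-1}Q),\\
D=(\det G)^{-1/2},\qquad\theta=v(x,r)/V,\qquad\Lambda=D\theta.
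\end{gather*}
By (F1) and Bochner's formula, we can choose $u$ on $B(o,10K/\epsilon)$ so that $|G-I|\le1/2$ and $e\le e_0$ for $d(o,x)\le1/\epsilon$ and $1\le r\le1/\epsilon$. Here $e_0=e_0(\sigma)\le\epsilon^2$ tends to zero with $\sigma$. If $V\ge\epsilon^2$, theorem \ref{xu} proves lemma \ref{neck} with no balls $B_i$. So assume $V<\epsilon^2$.

A pair with $x\in\overline B(o,1)$ and $r\le1$ is \emph{active} if
\begin{equation}\label{active}
e(x,s)\le\epsilon\Lambda(x,s)^{-1/4}\quad\text{and}\quad v(x,s)\le\epsilon\qquad(r\le s\le1).
\end{equation}
The pairs $(x,1)$ are active. Since $M$ is smooth, the active radii have a positive lower bound. A pair with $r\le\epsilon^{-1/2}$ is \emph{split} if $e(x,s)$ and $v(x,s)$ are at most $\sqrt\epsilon$ for $r\le s\le1/\epsilon$. Fix any $L$ and let $\epsilon$ be small. At a split pair, the Poincar\'e and mean value inequalities give
\begin{equation}\label{slow}
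\pm r\partial_rG\le C\sqrt e\,G,\qquad P\le2G\ \text{ on }B(x,Lr).
\end{equation}
So $D$, $\theta$ and $\Lambda$ do not decrease, up to a constant factor, on passing to sub-balls. In particular $\Lambda\ge c$. It also follows that if $(x,r)$ is active, $d(x,y)\le Lr$ and $r/L\le s\le L$, then $(y,s)$ is split.

By (F1)--(F3), as $\epsilon\to0$ a split pair rescaled to radius one approaches a \emph{model} $\R^k\times Y$, with $u^{x,r}$ approaching the projection. Here $Y$ is a point, a circle or an interval. Say that $x$ is \emph{$s$-interior} if there are points $x_\pm$ with
\[
d(x,x_\pm)<s,\qquad d(x_+,x_-)>3s/2,\qquad|u^{x,s}(x_\pm)|<s/10.
\]
A \emph{tip} is a split pair $(x,r)$, with $x\in B(o,4)$, such that $x$ is not $s$-interior for any $s\in[r,1)$. A \emph{neck pair} is an active tip. It remains one if its radius is increased up to $1$. Let $\mathcal E(x,r)$ be the ellipsoid $u(x)+G^{1/2}\{|z|\le r\}$, whose volume is $\omega_kr^k/D$.

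\begin{lemma}\label{model}
\textup{(a)} If $(x,r)$ is split and $x$ is $s$-interior with $3r\le s<1$, then $x$ is $r$-interior. If moreover $s\ge C(n)r$, there is a chart at $(x,r)$ and $v(x,r/2)\ge2^{3/4}v(x,r)$.

\textup{(b)} Let $(x,r)$ and $(x',r')$ be tips with $d=d(x,x')\ge100\max\{r,r'\}$ and $|u^{x,d}(x')|\le d/10$. Then in the model at $(x,d)$, the factor $Y$ is an interval of length between $0.9$ and $1.1$.

\textup{(c)} For tips with disjoint balls $B(x,Kr)$, no three of the ellipsoids have a common point.
\end{lemma}

\begin{proof}
In a model, a $1$-interior point projects to the center of a ball of $Y$ isometric to $(-0.4,0.4)$. Conversely, a ball isometric to $(-t,t)$ makes its center $t$-interior, with room to spare. So being $s$-interior implies being $s'$-interior for $s/9\le s'\le s/3$, and we iterate. As $s/r\to\infty$ the model tends to $\R^{n-1}$ with Lebesgue measure, which gives the rest of (a).

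In (b), the projections to $Y$ are at least $0.98$ apart. Neither point is $(d/100)$-interior, so each projects within $1/50$ of an endpoint.

Suppose that three ellipsoids in (c) meet. By \eqref{slow}, each two of the tips satisfy (b), even with $d/100$ in place of $d/10$. If $Y$ has diameter at most $1.1$ at $(x,d)$, it has diameter at most $0.6$ at $(x,d')$ for $2d\le d'\le8$. This follows inductively by comparing models at scales whose ratio lies in $[2,4]$. Hence all three distances are at least half of the largest one, $d$. But at scale $d$ two of the points project near the same endpoint, so their distance is below $d/10$.
\end{proof}

We will group pairs in the following way. Given finitely many neck pairs $(x,r)$ with $2^m\le\Lambda<2^{m+1}$, put $t(y)=\max\,(r-d(x,y)/(100K))$. Among their centers choose a maximal set with disjoint balls $B(y,t(y)/10)$. We call the resulting pairs $(y,t(y))$ \emph{tops}. They are neck pairs, and have $\Lambda\approx2^m$ by \eqref{slow}. Each given pair can be assigned to a top with $d(x,y)\le t(y)$ and $r\le2t(y)$. Since $t$ is $1/(100K)$-Lipschitz, the tops fall into at most $C$ families with disjoint balls $B(y,20Kt(y))$.

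The main step is the next estimate.

\begin{lemma}\label{flux}
Let $b\in\{\frac12,1\}$ and $w=(D/\theta)^bG^{-1}$. For neck pairs with disjoint balls $B(x_i,20Kr_i)$,
\begin{equation}\label{fluxeq}
\sum_i\tr\big(w(x_i,r_i)\,Q(B(x_i,10Kr_i))\big)\le CVe_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S<\infty$ be the supremum of the left side over all such families. Fix one family and put $U=\bigcup B(x_i,10Kr_i)$.

\smallskip\emph{Step 1: an identity across scales.}
Discard the neck pairs $(x,r)$ with $x\in B(x_i,20Kr_i)$ and $r<r_i$ for some $i$. With the infimum taken over the remaining pairs, let
\begin{equation}\label{tau}
\tau(y)=\inf\,(d(x,y)+2r).
\end{equation}
Then $2r_i\le\tau\le Cr_i$ on $B(x_i,10Kr_i)$. For a large $N_0=N_0(n)$, define at $(y,r)$
\[
\eta=(\epsilon\Lambda^{-1/4})^{1/N_0},\qquad\chi=\psi\Big(\frac{\tau(y)}{\eta r}\Big),\qquad\ell=r\partial_r\chi,\qquad\dot w=-r\partial_rw,
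\]
with $\chi=0$ where $\tau(y)>r$. Writing $G'=r\partial_rG$, we have
\begin{equation}\label{wdot}
\dot w=(D/\theta)^bG^{-1}G'G^{-1}+b\big(\tfrac12\tr(G^{-1}G')-\delta\big)w.
\end{equation}
Since $r\partial_r\log\eta\ge-C\sqrt e$, the function $\ell$ is nonnegative. Also $\int_0^1\ell\,dr/r=\chi(y,1)$.

If $y\in B(x_i,10Kr_i)$ and $\ell(y,r)\ne0$, then $r_i\approx\eta r$. Between these two radii $e\le C\eta^{N_0}$, so \eqref{slow} gives $w(x_i,r_i)\le Cw(y,r)$. Likewise $w(x_i,r_i)\le CI$ if $\chi(y,1)\ne1$. The left side of \eqref{fluxeq} is therefore at most $CVe_0+C\int_0^1\int_U\ell\tr(wQ)\,dr/r$.

For each $j\ge1$ choose a maximal $2^{-j}$-separated set of centers of remaining pairs of radius $2^{-j}$. Denote all these \emph{net pairs} by $\alpha=(x_\alpha,r_\alpha)$. At each scale choose $C/r_\alpha$-Lipschitz functions $\phi_\alpha\ge0$, supported in $B(x_\alpha,3r_\alpha)$, whose sum is at most one and equals one on $\{\tau\le r_\alpha\}$. Integrating the $r$-derivative of $\int\chi\tr(wQ)$, which vanishes for small $r$, we bound the left side of \eqref{fluxeq} by
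\begin{equation}\label{scales}
CVe_0+C\sum_\alpha\int_{r_\alpha}^{2r_\alpha}I_\alpha(r)\frac{dr}r,\qquad
I_\alpha(r)=\int\phi_\alpha\tr\big((\chi\dot w-\mathbf 1_{M\setminus U}\,\ell w)Q\big).
\end{equation}

\smallskip\emph{Step 2: most net pairs are good.}
To \emph{normalize} at a pair means to rescale lengths so that $r=1$, to change $u$ affinely so that $u(x)=0$ and $G=I$, to divide volume by $v(x,r)$, and to multiply $w$ by a constant so that $w(x,1)=I$. Suppose $2^m\le\Lambda_\alpha<2^{m+1}$. From now on $\eta$ without arguments denotes $\eta_m=(\epsilon2^{-m/4})^{1/N_0}$. Normalize at $\alpha$ and put
\[
e=e_\alpha\le\eta^{N_0},\qquad h=h_\alpha=\Big(\fint_{B(x_\alpha,2K)}|\nabla^2u|^{3/2}\Big)^{2/3}.
\]
Integration by parts gives $e\le Ch$. Call $\alpha$ \emph{good} if its original radius is at most $1/100$ and the following conditions hold.
\begin{itemize}
\item[(G1)] $h\le\eta^{-1/3}e$.
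\item[(G2)] Some $T\subset B(x_\alpha,K)\cap\{\tau\le\eta^3\}$ has $\tr Q(B(x_\alpha,K)\setminus T)\le\eta^{-1/3}e^2$.
\item[(G3)] There are a matrix $A\ge0$ and a tiling of $\R^k$ by parallelepipeds $\Pi$ of diameter at most $C\eta^3$ such that every tile meeting $\{|z|\le50\}$ satisfies
\[
\big|\,|\Pi|^{-1}Q(T\cap u^{-1}\Pi)-A\big|\le\eta^3e.
\]
\end{itemize}
Group the net pairs with a given $m$, and normalize at one top $(y,t)$. Let $Q_0=\tr Q(B(y,10K))$. For the pairs assigned to this top we claim
\begin{equation}\label{carl}
\sum h_\alpha^2r_\alpha^k\le CQ_0,\qquad\sum_{\alpha\text{ not good}}e_\alpha^2r_\alpha^k\le C\eta^{1/4}Q_0.
\end{equation}

At $(x_\alpha,s)$ with $r_\alpha\le s\le C$, we have $G\approx I$, $|B(x_\alpha,s)|\approx s^n$ and $e\le C\eta^{N_0}$. If the model at $(x,d)$ has $\operatorname{diam}Y\le2$, then $v(x,Ld)\le CL^{-2}v(x,d)$ for any fixed $L$. So the situation of lemma \ref{model}(b) cannot occur in the group with $d<c$. Divide the group into at most $C$ subgroups whose centers have diameter less than $c$, and work in one of them. Then
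\begin{equation}\label{inj}
|u^{x_\alpha,d}(x_{\alpha'})|>d/10\quad\text{whenever }d=d(x_\alpha,x_{\alpha'})\ge100\max\{r_\alpha,r_{\alpha'}\}.
\end{equation}
Define $\tilde\tau\ge\tau$ by \eqref{tau}, using only this subgroup. For $s\le Cr_\alpha$, \eqref{inj} shows that $\{\tilde\tau\le s\}\cap B(x_\alpha,2Kr_\alpha)$ has volume at most $Cs^2r_\alpha^k$. So $(\tilde\tau/r_\alpha)^{-3/2}$ has bounded mean on this ball, and H\"older's inequality gives
\[
h_\alpha^2r_\alpha^k\le C\int_{B(x_\alpha,2Kr_\alpha)}(\tilde\tau/r_\alpha)^{1/2}|\nabla^2u|^2.
\]
On this ball $\tilde\tau\le Cr_\alpha$. Summing a geometric series proves the first part of \eqref{carl}. The pairs violating (G1) thus contribute at most $C\eta^{2/3}Q_0$ to the second sum. The boundedly many pairs of original radius above $1/100$ contribute at most $C\eta^{N_0}Q_0$.

Take a dyadic number $s_\alpha\in(\eta^3r_\alpha/2,\eta^3r_\alpha]$, and let $T=\{\tilde\tau\le s_\alpha\}\cap B(x_\alpha,Kr_\alpha)$. A point lies in at most $C\log(1/\eta)$ of the sets $B(x_\alpha,Kr_\alpha)\setminus T$. So the pairs violating (G2) contribute at most $C\eta^{1/3}\log(1/\eta)Q_0$.

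For (G3), fix a dyadic grid in $\R^k$. Let $\Pi_s(z)$ be its cube of side $s$ containing $z$, and put
\[
A_s(z)=s^{-k}Q\big(B(y,10K)\cap\{\tilde\tau\le s\}\cap u^{-1}\Pi_s(z)\big).
\]
The set on the right has diameter at most $Cs$ by \eqref{inj}, so $0\le A_s\le C\eta^{N_0}I$. As $s$ decreases, $A_s$ is a supermartingale. A scalar supermartingale with $0\le a_i\le\bar a$ satisfies $\sum\int(a_{i+1}-a_i)^2\le3\bar a\int a_0$, because $(a_{i+1}-a_i)^2=a_{i+1}^2-a_i^2+2a_i(a_i-a_{i+1})$. Hence
\begin{equation}\label{mart}
\sum_s\int|A_{s/2}-A_s|^2dz\le C\eta^{N_0}Q_0.
\end{equation}
In one of $3^k$ shifted grids, $\mathcal E(\alpha)$ dilated by $51$ lies in a cube of side $s\approx r_\alpha$. Take for $A$ the value of $A_s$ there, and take the cubes of side $s_\alpha$ as tiles. By \eqref{inj} and \eqref{slow}, the points of $\{\tilde\tau\le s_\alpha\}$ mapped to the relevant tiles lie in $T$. If (G3) fails on one tile, the part of \eqref{mart} over this cube and the scales from $s_\alpha$ to $s$ is at least $c\eta^{3k+6}e_\alpha^2r_\alpha^k/\log(1/\eta)$. These parts overlap at most $C\log(1/\eta)$ times. This proves \eqref{carl} once $N_0\ge3k+8$.

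\smallskip\emph{Step 3: reduction to a local estimate.}
The Poincar\'e inequality and \eqref{wdot} give $\dot w\le Ch_\alpha w$ on the support of $\phi_\alpha$. So $I_\alpha\le Che$ when we normalize at $\alpha$. We will show that for good $\alpha$
\begin{equation}\label{local}
I_\alpha(r)\le C\eta^c\Big(e^2+\int\phi_\alpha\,\delta(\cdot,Kr)\tr Q\Big).
\end{equation}
Within a group, $v$ varies by a bounded factor. So at each point the integral of $\delta(\cdot,Kr)\,dr/r$ over the scales of the group is bounded. By \eqref{carl}, \eqref{local} and Cauchy--Schwarz, a group contributes at most $C\eta^cQ_0$ to \eqref{scales}, in the normalization of its top. Summing over the tops and over $m\ge-C$ gives
\[
\mathcal S\le CVe_0+C\sum_m\eta_m^c\,\mathcal S\le CVe_0+\tfrac12\mathcal S
\]
for small $\epsilon$. It remains to prove \eqref{local}.

Fix $r$, and assume $e>0$, since otherwise $I_\alpha=0$. Call $x\in\operatorname{supp}\phi_\alpha$ \emph{conical} if $\delta(x,Kr)\le e/\eta$. At other points (G1) gives
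\begin{equation}\label{noncon}
\dot w\le C\eta^{2/3}\delta(\cdot,Kr)\,w.
\end{equation}
This proves \eqref{local} if there is no conical point. Otherwise normalize at a conical pair $(x,r)$, transforming $A$ and the tiles accordingly. Let $q$ be the Poisson function of $x$ on $B(x,K/10)$. A quantity is \emph{negligible} if it is $O(\eta^{-C}e^c)$, with exponents independent of $N_0$. We take $N_0$ so large that the negligible quantities below are $O(\eta^{10})$.

\smallskip\emph{Step 4: the geometry near a conical point.}
Put
\[
S=2q-|u|^2,\qquad\rho=\sqrt{S_+},\qquad Z=\nabla q-u_a\nabla u_a=\tfrac12\nabla S.
\]
The tensors $P-I$, $\nabla^2u$, $\nabla^2q-g$ and $|\nabla q|^2-2q$ are negligible in $L^1$. So is $\langle\nabla q,\nabla u_a\rangle-u_a$: its gradient is negligible, and its mean on $B(x,t)$ is $O(t+t^{-n}e/\eta)$. Hence $\langle Z,\nabla u_a\rangle$, $|Z|^2-S$ and $\dv Z-2$ are negligible in $L^1$. Since $S$ is Lipschitz, $S_-$ is uniformly negligible. We draw three conclusions.

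First, for $H(z,S)$ supported in $\{|z_a|\le20,\ S\le400\}$,
\begin{equation}\label{distr}
\int H(u,S)=\pi\int_{\R^k}\int_0^\infty H\,dS\,dz+\text{negligible}\cdot\|H\|_{C^1}.
\end{equation}
Indeed, integrating $\dv(H\nabla u_a)$ and $\dv(HZ)$ shows that $\partial_aH$ and $\partial_S(SH)$ have negligible integrals. Taking antiderivatives one variable at a time writes any $H$ of integral zero on $\{S\ge0\}$ as $\partial_aH_a+\partial_S(SH_0)$, with controlled supports and $C^1$ norms. This gives \eqref{distr} up to a constant factor, which is fixed by $\int\varphi(d_x)=1$.

Second, for $p,p'\in B(x,100)$,
\begin{equation}\label{dist}
\Big|d(p,p')-\sqrt{|u(p)-u(p')|^2+\rho(p)^2}\Big|\le\rho(p')+\text{negligible}.
\end{equation}
For $2f=|u-u(p')|^2+S$, both $\nabla^2f-g$ and $|\nabla f|^2-2f$ are negligible in $L^1$. The segment inequality gives a minimizing geodesic from near $p'$ to near $p$ along which $\int|f''-1|$ is negligible and $|f'(0)|\le\rho(p')+\text{negligible}$. Integrating twice proves \eqref{dist}. In particular, $\rho$ is $1$-Lipschitz up to a negligible error.

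Third, we have
\begin{equation}\label{rhotau}
\rho\le\tau+C\eta^3\quad\text{on }B(x,10).
\end{equation}
It suffices to show that $\rho(x')\le2s$ for neck pairs $(x',s)$ with $x'\in B(x,30)$ and $\eta^3\le s\le8$. Suppose not. As $\dv Z$ is bounded, some flow line of $Z$ starting negligibly close to $x'$ has, for $|t|\le1$, negligible integrals of the errors listed above. Along it, up to negligible errors, $u$ is constant, $\rho$ is multiplied by $\exp t$, and length equals the change in $\rho$. Its points with $\rho=\rho(x')\pm0.9s$ show that $x'$ is $s$-interior, a contradiction.

Thus $\rho\le C\eta^3$ on $T\cap B(x,10)$. By (G2) and (G3) we have $|A|\le Ce$, and
\begin{equation}\label{unif}
\int\zeta H(u,q)\,Q=A\int_{\R^k}H(z,|z|^2/2)\,dz+O(\eta^3e\|H\|_{C^{0,1}})
\end{equation}
whenever $0\le\zeta\le1$ equals one on $\{\rho\le C\eta^3\}$ and the integrand is supported in $B(x,10)$. Below we use $\zeta=1$ or $\zeta=\chi_0:=\psi(\rho/\bar\eta)$, where $\bar\eta=\eta(x,1)\approx\eta$. By \eqref{distr}, H\"older's inequality and (G1),
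\begin{equation}\label{tube}
\int_{B(x,10)\cap\{\rho\le\bar\eta\}}|\nabla^2u|\,(1+|Z|^2/\eta^2)\le Ch\eta^{2/3}\le C\eta^{1/3}e.
\end{equation}

\smallskip\emph{Step 5: the growth of the weight.}
We show that at $(x,1)$
\begin{equation}\label{two}
G'=A/\pi+O(\eta e),\qquad\delta\ge\tr A/(2\pi)-C\eta^ce.
\end{equation}
Let $\Delta_0$ be the Laplacian on radial functions in $\R^n$. Such functions satisfy $\int_{\R^k}|z|^2F=\frac k{2\pi}\int_{\R^n}F$. The function $\Gamma(t)=\int_t^\infty s\varphi(s)ds$ has $\Delta_0\Gamma=-n\varphi-t\varphi'$ and $\int_{\R^k}\Gamma=1/(2\pi)$. Write $\simeq$ for equality up to $O(\eta e)$. Since $\|P-I\|_{L^2}\le C\sqrt e$, the estimates \eqref{poisson} and \eqref{unif} give
\[
G'=\int(P-I)(\Delta_0\Gamma)(d_x)\simeq\int(P-I)\,\Delta\big(\Gamma(\sqrt{2q})\big)=2\int\Gamma(\sqrt{2q})\,Q\simeq A/\pi.
\]
Here radial functions are regarded as smooth functions of $q$, also for $q\le0$.

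For the second assertion, put $\eta_1=\eta^{1/(10n)}$ and
\[
F(t)=(1-\psi(t/\eta_1))\,t^{1-n}\int_t^\infty s^{n-2}\varphi(s)\,ds.
\]
Then $F\ge0$, $\int_{\R^n}F=1-O(\eta_1)$ and $F_1:=(1-n)F-tF'\le\varphi$. As a function of $q$, its Lipschitz norm is at most $C\eta^{-1/6}$. By \eqref{poisson}, terms quadratic in $(q_0,\nabla q_0)$, and integrals against $q_0\,d\Sigma_x$, are $e$ times negligible. Integrating by parts, we obtain
\begin{align*}
\int F(\sqrt{2q})\,Q_*&\simeq\int\big(d_x\langle\nabla d_x,\nabla q_0\rangle-q_0\big)(\Delta_0F)(d_x)\\
&\simeq-\int q_0\,\big((n+1+t\partial_t)\Delta_0F\big)(d_x)\\
&=\int q_0\,(\Delta_0F_1)(d_x)\simeq\int F_1(d_x)\,d\Sigma_x\le\delta.
\end{align*}
On the other hand, expanding $|\nabla^2q-g-u_a\nabla^2u_a|^2+\Ric(Z,Z)\ge0$ gives
\[
Q_*\ge u_au_bQ_{ab}+2u_a\big(\dv(\nabla^2u_aZ)+\nabla^2u_a(\nabla u_b,\nabla u_b)\big).
\]
Multiply by $\chi_0F(\sqrt{2q})$ and integrate. Since $|\nabla\chi_0|\le C|Z|/\eta^2$, the last two terms contribute $O(\eta^{1/6}e)$ by \eqref{tube}. By \eqref{unif}, the first contributes $\tr A/(2\pi)+O(\eta_1e)$. This proves \eqref{two}.

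If $y\in B(x,10)$ and $\rho(y)\le C\eta$, then \eqref{distr} and \eqref{dist} give $v(y,1)/v(x,1)=1+O(\eta)$. Also $G(y,1)=I+O(\eta)$. So normalizing at $y$ changes $A$ by $O(\eta e)$, and \eqref{two} holds at every conical point of the support of $\phi_\alpha\chi$. With \eqref{wdot} and \eqref{noncon}, this gives on the whole support
\[
\dot w\le A/\pi+C\eta^c(e+\delta(\cdot,K))I.
\]
By \eqref{dist}, on $\{\rho\le C\eta\}\cap B(x,10)$ we have $\phi_\alpha=\phi(u)+O(\eta)$ for a Lipschitz function $\phi\ge0$ supported in $\{|z|\le8\}$. One may take for $\phi(z)$ the supremum of $(\phi_\alpha(p)-C|u(p)-z|)_+$ over this set. Then \eqref{unif} yields
\begin{equation}\label{gain}
\int\phi_\alpha\chi\tr(\dot wQ)\le\frac{|A|^2}\pi\int\phi\,dz+C\eta^c\Big(e^2+\int\phi_\alpha\,\delta(\cdot,K)\tr Q\Big).
\end{equation}
If $|A|\le\eta e$, this proves \eqref{local}.

\smallskip\emph{Step 6: the term with $\ell$ cancels this growth.}
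Suppose $|A|>\eta e$. Then every relevant tile meets $u(T)$. So \eqref{dist} gives $\tau\le\rho+C\eta^3$, and hence $|\tau-\rho|\le C\eta^3$, on $B(x,10)$.

It follows that $\phi_\alpha\ell=0$ on $U$. Otherwise some $x_i\in B(x,7)$ has $r_i\approx\eta$ and, by step 4, $\rho(x_i)\le2r_i$. By \eqref{dist}, a point of $T$ then lies within $3r_i$ of $x_i$. This is impossible, since $\tau\ge2r_i$ there.

Put $\ell_0=(\rho/\bar\eta)|\psi'(\rho/\bar\eta)|$, and let $T_a$ be the symmetric part of $\rho^{-1}A_{ab}\,d\rho\otimes du_b$. Test $Q_{ab}=\dv(\nabla^2u_a\nabla u_b)$ against $A_{ab}\phi(u)\chi_0$. By \eqref{unif} and \eqref{tube},
\[
\int\phi(u)\ell_0\langle\nabla^2u_a,T_a\rangle=|A|^2\int\phi\,dz+O(\eta^{1/3}e^2).
\]
Where $\ell_0\ne0$, the forms $d\rho,du_1,\dots,du_k$ are orthonormal up to errors negligible in $L^1$. So $\sum|T_a|^2$ may be replaced by $|A|^2/(2\rho^2)$, and \eqref{distr} gives
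\[
\int\phi(u)\ell_0\sum|T_a|^2=\pi|A|^2\int\phi\,dz+O(\eta e^2).
\]
Since $\tr Q\ge|\nabla^2u|^2\ge\frac2\pi\langle\nabla^2u_a,T_a\rangle-\frac1{\pi^2}\sum|T_a|^2$, we conclude that
\[
\int\phi(u)\ell_0\tr Q\ge\frac{|A|^2}\pi\int\phi\,dz-C\eta^{1/3}e^2.
\]
On the support of $\phi(u)\ell_0$ we have $\phi_\alpha\ell w\ge(\phi(u)\ell_0-C\eta)I$. This support misses $T$, so by (G2) the error costs at most $C\eta^{2/3}e^2$. Subtracting from \eqref{gain} proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of lemma \ref{neck}]
\emph{The exceptional balls.}
Let $a(x)$ be the least active radius at $x$. Call $x$ an \emph{exit} if the first inequality of \eqref{active} is an equality at $a(x)$. Choose exits $x_i$, with $a_i=a(x_i)$, so that the balls $B(x_i,Ka_i)$ are disjoint and the balls $B_i=\overline B(x_i,5Ka_i)$ cover all exits. Write $\Lambda_i=\Lambda(x_i,a_i)$. With $b=\frac12$, the equality gives
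\begin{equation}\label{oneexit}
a_i^k\Lambda_i^{1/4}\le C_\epsilon V^{-1}\tr\big(w(x_i,a_i)\,Q(B(x_i,Ka_i))\big).
\end{equation}
Let $t_i\ge a_i$ be the least neck radius at $x_i$. By lemma \ref{model}(a), $\theta(x_i,a_i)\ge c(t_i/a_i)^{3/4}\theta(x_i,t_i)$. With \eqref{slow}, this gives $w(x_i,a_i)\le Cw(x_i,t_i)$. Group the pairs $(x_i,t_i)$ with $2^m\le\Lambda<2^{m+1}$, and apply lemma \ref{flux} to their tops. For each $m$, the right sides of \eqref{oneexit} sum to at most $C_\epsilon e_0$. Since $\Lambda_i\ge c2^m$,
\begin{equation}\label{allexit}
\sum a_i^k\Lambda_i^{1/8}\le C_\epsilon e_0.
\end{equation}
As $\theta\le C\Lambda$, the sum in \eqref{exits} tends to zero with $\sigma$. In particular $r_i<1/2$.

We must also show that this sum tends to zero uniformly with $s$. By \eqref{allexit}, the terms with $\Lambda_i>L$ contribute at most $C_\epsilon L^{-1/16}$. Let $Z$ be the set of $x_i$ with $\Lambda_i\le L$ and $a_i<s$. These points have $t_i\le C_Ls$. By lemma \ref{model}(c), the $t$-neighborhood of $Z$ has volume at most $C_LVt^2$ for $C_Ls\le t\le1$. Insert a logarithmic cutoff $\zeta$ of the distance to $Z$ in the Caccioppoli inequality $\int\zeta^2\tr Q\le C\int|\nabla\zeta|^2$. With \eqref{oneexit}, we get $\sum_Za_i^k\le C_{\epsilon,L}/\log(1/s)$ for small $s$. This proves \eqref{exits}.

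\smallskip\emph{Counting neck pairs.}
Fix $\lambda$ and write $\Phi=\Phi(\lambda V)$. We may assume that $\lambda V$ is large, since otherwise \eqref{offexits} is trivial. \emph{Retain} a neck pair $(x,r)$ if $\lambda s^2v(x,s)\ge1$ for all $s\in[r,1]$. Define $\tau$ by \eqref{tau}, and net pairs of radii $2^{-j}$, $j\ge0$, using the retained pairs. The two cases of lemma \ref{flux} give, for each $j$,
\[
\sum_{r_\alpha=2^{-j}}(D_\alpha+\Lambda_\alpha^{1/2})e_\alpha r_\alpha^k\le C.
\]
If $r_\alpha\le1/(\lambda V)$, then $\theta_\alpha\ge1/r_\alpha$, while $D_\alpha\le Cr_\alpha^{-1/2}$ by \eqref{slow}. So $D_\alpha\le Cr_\alpha^{1/4}\Lambda_\alpha^{1/2}$ at these scales. There are at most $C\Phi^2$ other scales. Hence
\begin{equation}\label{logsum}
\sum_\alpha D_\alpha e_\alpha r_\alpha^k\le C\Phi^2.
\end{equation}

Let $O(s)$ be $\osc_s$ of the Gram matrix of $u^{x,s}$. Then $|s\partial_s\log D|\le CO(s)$. By \eqref{camp} and \eqref{slow}, for a fixed small $\vartheta$ we have $(D^2O)(\vartheta s)\le\frac12(D^2O)(s)+C(D^2e)(s)$. At active pairs it follows that
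\[
D(x,r)^2\le C+C\int_r^1D(x,s)^2e(x,s)\frac{ds}s.
\]
Let $D^*(z)$ be the largest $D_\alpha$ for which $z$ lies in $\mathcal E(\alpha)$ dilated by $10$, or zero if there is none. Then $D^*(z)^2\le C+C\sum D_\alpha^2e_\alpha$, where the sum is over those $\alpha$ whose ellipsoid, dilated by $20$, contains $z$. The support of $D^*$ is bounded. So \eqref{logsum} gives $\int(D^*)^2\le C\Phi^2$, and therefore
\begin{equation}\label{root}
\int_{\R^k}D^*\le C\Phi.
\end{equation}

We use this in two ways. First, consider tips $(y,s)$ with disjoint balls $B(y,Ks)$, each having $d(y,x_\alpha)\le2r_\alpha$ and $K^{-3}r_\alpha\le s\le r_\alpha$ for some $\alpha$. Then $s^k\le C\int_{\mathcal E(y,s)}D^*$, and lemma \ref{model}(c) gives
\begin{equation}\label{pack}
\sum s^k\le C\Phi.
\end{equation}
Second, let $p_\alpha$ minimize $\delta(\cdot,K^2r_\alpha)$ on $\overline B(x_\alpha,2Kr_\alpha)$, and put $E_\alpha=\delta(p_\alpha,K^2r_\alpha)+e(x_\alpha,Kr_\alpha)$. Then
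\begin{equation}\label{pinch}
\sum_\alpha v_\alpha^{1/2}E_\alpha r_\alpha^k\le C\Phi.
\end{equation}
By \eqref{root}, it suffices to bound $\sum v_\alpha^{1/2}E_\alpha D_\alpha$, taken over the $\alpha$ with $z\in\mathcal E(\alpha)$, by $CD^*(z)$. Among these pairs choose a maximal family with disjoint $K$-fold balls, starting from the smallest radius. It has at most two members. Every other $\alpha$ lies within $2Kr_\alpha$ of a member $(x,r)$ with $r\le r_\alpha$. So we need only sum $v^{1/2}D\,(\delta(x,K^2s)+e(x,2Ks))$ over dyadic $s\in[r,1]$ at a single center. The sum of $v^{1/2}\delta$ is bounded, as $v$ is monotone and at most one. Over a range in which $D$ at most doubles, $G$ varies by a bounded factor, so the sum of $e$ is bounded by \eqref{wolff}. Summing geometrically over these ranges proves \eqref{pinch}.

\smallskip\emph{A Whitney cover.}
Consider the centers of retained pairs with $\lambda r^2v(x,r)=1$. By the Vitali lemma and \eqref{pack}, they form a set of volume at most $C\Phi/\lambda$, which we may ignore. Let $\mathcal G$ be the rest of $B(o,1)\setminus\bigcup B_i$. At a point of $\mathcal G$, every pair with $r\le1$ and $v\le\epsilon$ is active, and every neck pair is retained.

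For a small $\kappa=\kappa(n)$, cover $B(o,3)$ by balls $W=B(y,r_W)$, $r_W=\kappa\tau(y)$, with the balls $\frac15W$ disjoint. Put $v_W=v(y,r_W)$. If $p\in\mathcal G$, then $(p,\tau(p)/3)$ is not a neck pair. So either $v(p,\tau(p)/3)>\epsilon$, or $p$ is interior at some scale at least $\tau(p)/3$. In the second case $p\in\Omega_{3r_W}$ whenever $p\in3W$, by lemma \ref{model}(a). Theorem \ref{xu} and lemma \ref{flat} give
\begin{equation}\label{crude}
\int_{\mathcal G\cap3W}R\le C_\epsilon v_W^{1/2}r_W^k.
\end{equation}

If $\tau(y)\le1/2$, choose a net pair with $\tau(y)\le r_\alpha<2\tau(y)$ and $d(y,x_\alpha)\le2r_\alpha$, and put $E_W=E_\alpha$. Each $\alpha$ is used at most $C$ times. Call $W$ \emph{regular} if $\tau(y)\le1/2$, the pair $(y,\tau(y)/K^2)$ is not a tip, and $E_W\le\epsilon_2$. The small constant $\epsilon_2(n)$ is chosen after $\kappa$. Only $C$ balls violate the first condition. Those violating the second fall into $C$ families to which \eqref{pack} applies. With \eqref{pinch}, we obtain
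\begin{equation}\label{whit}
\sum_{W\text{ irregular}}v_W^{1/2}r_W^k+\sum_{W\text{ regular}}E_Wv_W^{1/2}r_W^k\le C\Phi.
\end{equation}

Let $W$ be regular. Let $q_W$ be the Poisson function of $p_\alpha$ on $B(p_\alpha,K^2r_\alpha/10)$, and write $u$ for $u^{x_\alpha,r_\alpha}$. As $\epsilon_2,\epsilon\to0$, the measure of the model factor $Y$ grows quadratically about the projection of $p_\alpha$. By (F3) this projection is an endpoint. Also $q_W$ converges in $W^{1,2}$ to half the squared distance from $p_\alpha$. The ball $100W$ stays at distance at least $\tau(y)/(10K^2)$ from the boundary of the model. Hence, for small $\kappa$, we have $\mathcal G\cap3W\subset\Omega_{2r_W}$, and a linear transform $f_W$ of $(u,q_W/r_\alpha)$, bounded with bounded inverse, is a chart at $(y,2r_W)$ with $E(f_W)\le CE_W$.

Suppose $W'$ is also regular and $2W'$ meets $2W$. Subtract from the harmonic function $q_{W'}-q_W$ a combination of the $u_a$, so that the remainder $H_{W'}$ has gradient orthogonal to every $\nabla u_a$ in $L^2(B(p_\alpha,10Kr_\alpha))$. With $E=E_W+E_{W'}$, the mean of $|\nabla^2H_{W'}|^2+\Ric(\nabla H_{W'},\nabla H_{W'})$ on this ball is at most $CE$. Moreover,
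\begin{equation}\label{match}
|\nabla H_{W'}|\le Cr_\alpha\sqrt E\quad\text{on }3W.
\end{equation}
Otherwise, normalizing $\nabla H_{W'}$ in $L^2$ along a sequence of counterexamples would give $k+1$ harmonic functions with orthonormal gradients near a boundary point of the model. This contradicts (F1) for the tangent half-space there.

\smallskip\emph{The curvature integral.}
Let $\beta_W=1$ for irregular $W$, and $\beta_W=\min\{1,(10|P_{f_W}-I|-1)_+\}$ for regular $W$. Take cutoffs $\zeta_W$ equal to one on $2W$ and supported in $3W$. Put $\chi=\min_W(1-\zeta_W\beta_W)$ on $B(o,2)$. It vanishes near the boundary, and we extend it by zero. Let $\phi_W$ be a partition of unity subordinate to the balls $2W$, and set $X=\sum\phi_W\nabla q_W$ on $\{\chi>0\}$.

On $2W\cap\{\chi>0\}$, the field $X$ agrees modulo the $\nabla u_a$ with $X_W=\nabla q_W+\sum\phi_{W'}\nabla H_{W'}$. By \eqref{match}, the fields $\nabla u_a$ and $X_W/r_\alpha$ are uniformly independent there. Also, the integral over this set of
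\[
J_W^2=\tr Q+r_\alpha^{-2}\big(|\nabla X_W-g|^2+\Ric(X_W,X_W)\big)
\]
is at most $Cv_Wr_W^k\sum E_{W'}$, summed over $W$ and its regular neighbors.

Let $\xi$ be the unit normal to the $\nabla u_a$ and $X$. It is defined up to sign on all of $\{\chi>0\}$. Differentiating $\langle\xi,\nabla u_a\rangle=\langle\xi,X_W\rangle=0$ gives
\[
|\nabla^\perp\xi|\le CJ_W,\qquad|\nabla_\xi\xi|\le C(J_W+1/r_W).
\]
Furthermore $R\le\Ric(\xi,\xi)+CJ_W^2$. The set $\{\chi<1\}\cap B(o,2)$ is covered by the irregular balls $3W$ and the sets $\mathcal D$ of lemma \ref{flat} for the charts $f_W$. These have volume at most $CE_W|W|$, and therefore $\int_{\mathcal D}(|\nabla P_{f_W}|^2+r_W^{-2})\le CE_Wv_Wr_W^k$. Now \eqref{reilly} gives
\[
\int\chi^2R\le C\sum_{W\text{ irregular}}v_Wr_W^k+C\sum_{W\text{ regular}}E_Wv_Wr_W^k\le C\Phi.
\]
By \eqref{crude}, lemma \ref{flat} and \eqref{whit}, the integral of $R$ over $\mathcal G\cap\{\chi<1\}$ is at most $C_\epsilon\Phi$. This proves \eqref{offexits}.
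\end{proof}

For the next proof we use the refined Kato inequality of Gigli and Violo \cite{GV}: if $H$ is harmonic on an open subset of an $\mathrm{RCD}(0,N)$ space, then $|\nabla H|^\beta$ is subharmonic for $\beta>\frac{N-2}{N-1}$. By passing to the limit, this also holds for $\beta=\frac{N-2}{N-1}$, the value we now fix.

\begin{proof}[Proof of lemma \ref{green}]
Assume that $Y$ is not a point, and fix $\sigma>0$. Constants may depend on $N$ and $\sigma$. Let $Z$ be the set of $y$ such that $m(B(y,r))/r^N\to\infty$ and $(y,r)$ fails to be a $(1,\sigma)$-product for arbitrarily small $r$. We must show that $\mathcal H^{N-2}(Z)=0$. By (F3), $m(Z)=0$. So the points of $Z$ with $\liminf_{r\to0}m(B(y,r))/r>0$ form an $\mathcal H^1$-null set, by the Vitali lemma. It therefore suffices to work near a point $y_0$ where this lower limit is zero. Rescale so that $Y\ne B(y_0,10)$ and $m(B(y_0,1))=1$.

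We first claim that there are $J\ge10$ and $c>0$ with the following property. Suppose that $(y,r)$ is not a $(1,\sigma)$-product, that $H$ is harmonic on $B(y,2Jr)\ne Y$, and that $F=(|\nabla H|^\beta-a)_+$ with $a\ge0$. Then
\begin{equation}\label{kill}
\Delta F\big(B(y,Jr)\big)\ge c\,r^{-2}m(B(y,r))\sup_{B(y,r)}F.
\end{equation}
If not, take counterexamples with $r=1$, $\sup_{B(y,1)}F=1$, $J\to\infty$, and $c\to0$ sufficiently fast. The harmonic replacement $\hat F\ge F$ on $B(y,J)$ is positive, so $\hat F/\hat F(y)\to1$ locally uniformly by the gradient estimate. By \eqref{dir}, $\hat F-F\to0$ in mean on each fixed ball. Thus $|\nabla H|^\beta/(a+\hat F(y))$ is locally bounded and tends to one in measure. By (F1) the limit splits a line, a contradiction.

Let $\rho$ be a small radius, fixed below, and let $\eta>0$. At each $y\in Z\cap B(y_0,\rho/10)$ choose a radius $r<\rho/(100J)$ such that $(y,r)$ is not a $(1,\sigma)$-product and
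\begin{equation}\label{small}
\sum_{\substack{r\le s\le4\\ s\text{ dyadic}}}\frac s{m(B(y,s))}\le\eta r^{1-N}.
\end{equation}
This is possible because $m(B(y,s))/s^N\to\infty$. Take finitely many of these balls $B_i=B(y_i,r_i)$ with the $2JB_i$ disjoint. We will show that $\sum r_i^{N-2}\le C_\rho\eta^\beta$. The lemma then follows from the Vitali lemma on letting $\eta\to0$.

Fix $i$. Let $H_s$ solve $-\Delta H_s=\mathbf 1_{B_i}/m(B_i)$ on $B(y_i,s)$ with zero boundary values, and put $H=H_4$. By \eqref{dir}, $\int H_s\le Cs^2$. The difference $H_{2s}-H_s$ is nonnegative and harmonic on $B(y_i,s)$, so its gradient is at most $Cs/m(B(y_i,s))$ on $B(y_i,3s/4)$. Sum over dyadic $s\ge8r_i$, and estimate the innermost $H_s$ in the same way away from $B_i$. By \eqref{small},
\[
|\nabla H|^\beta\le C\eta^\beta r_i^{2-N}\quad\text{on }5B_i\setminus2B_i.
\]
Similarly $|\nabla H|^\beta\le a(N)$ on $B(y_0,2)\setminus B(y_0,1)$. Let $F=(|\nabla H|^\beta-a)_+$ on $B(y_0,2)$, extended by zero. It is subharmonic off $\overline{B_i}$.

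Testing the equation with a cutoff shows that $\sup|\nabla H|\ge\rho/(2m(B(y_0,\rho)))$ on $B(y_0,\rho)\setminus B(y_0,\rho/2)$. By the choice of $y_0$, we can fix $\rho<1/10$, independently of the balls $B_i$, so that $\sup F\ge1$ there. The mean value inequality gives $\int_AF\ge c_\rho$, where $A=B(y_0,2\rho)\setminus B(y_0,\rho/4)$.

Put $\mathcal V=c_1\sum_lr_l^{-2}\mathbf 1_{B_l}$ with $c_1\le1$. Solve $-\Delta f+\mathcal Vf=\mathbf 1_A$ on $B(y_0,3)$ with zero boundary values. Then $f>0$ and $\int\mathcal Vf\le m(A)$, and $f$ satisfies a uniform Harnack inequality on each $JB_l$. For small $c_1$, \eqref{kill} gives $\int_{JB_l}f\,d\Delta F\ge\int_{B_l}\mathcal VfF$ for $l\ne i$. Let $\zeta$ be a cutoff equal to zero on $3B_i$ and to one off $4B_i$. Testing the equation for $f$ with $\zeta F$, we get
\[
c_\rho\le\int_AF\le\int f\,\big(2|\nabla\zeta||\nabla F|+F|\Delta\zeta|\big)\le C\eta^\beta r_i^{2-N}\int_{B_i}\mathcal Vf.
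\]
The last step uses the Caccioppoli inequality for $F$. Multiply by $r_i^{N-2}$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of lemma \ref{flat}]
Take $r=1$ and write $v=v(x,1)$. Let $f$ be a chart at $(x,1)$. For $y\in B(x,2)$, let $E(y,s)$ be $s^2$ times the mean over $B(y,s)$ of the integrand defining $E(f)$. Fix small dimensional constants $\gamma\le3/8$, then $\epsilon_3$, and then $\epsilon_1$. Let $s(y)$ be the largest $s\le1$ with $E(y,s)\ge\epsilon_3s^\gamma$, or zero if there is none. Then $s(y)<1/100$.

By the Poincar\'e inequality and a telescoping sum, the means of $P_f$ on $B(y,s)$ are within $1/10$ of $I$ for $s(y)\le s\le1$. So $s(y)>0$ on $\mathcal D$. Any disjoint family of balls $B(y_i,s_i)$ with $s_i=s(y_i)>0$ satisfies
\begin{equation}\label{stop}
\sum v_is_i^{k+\gamma}\le CE(f)v,\qquad v_i=v(y_i,5s_i).
\end{equation}
The bound for $|\mathcal D|$ follows from the Vitali lemma.

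We claim that if $s(y)\le\rho\le1$ and $v(y,\rho)\ge\epsilon$, then
\begin{equation}\label{decay}
1-v(y,s)\le C_\epsilon(s/\rho)^\gamma\qquad(s(y)\le s\le1).
\end{equation}
For any $\epsilon'>0$ there is a scale in $[c(\epsilon,\epsilon')\rho,\epsilon'\rho]$ at which $\delta(y,\cdot)\le\epsilon'$. If this scale is below $Ks(y)$, there is nothing to prove. Otherwise the ball is, on a slightly smaller scale, close to a noncollapsed cone splitting $\R^{n-1}$. By (F2) it has almost maximal volume. For a suitable $\epsilon'$, the function $v(y,\cdot)$ is therefore as close to one as we wish below $c_\epsilon\rho$, and the balls there are orientable. At such scales we show
\begin{equation}\label{degree}
1-v(y,s)\le C\mathcal A,\qquad\mathcal A:=\delta(y,40s)+s^\gamma,
\end{equation}
with $C$ independent of $\gamma$. Since $\delta(y,40s)\le C(v(y,s)-v(y,80s))$, this implies
\[
1-v(y,s)\le(1-c)(1-v(y,80s))+Cs^\gamma.
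\]
Then \eqref{decay} follows by iteration, provided that $80^{-\gamma}>1-c$.

To prove \eqref{degree}, rescale $s$ to one and normalize the mean of $P_f$ on $B(y,4)$. On this ball, iterating \eqref{camp} gives $\int(|P_f-I|+|\nabla^2f|^2)+|\mathbf c|\le C\mathcal A$. Let $X_a=\nabla f_a$ for $a<n$, and let $X_n$ be their oriented cross product, which is divergence free. The tensor $T=\sum_{a\le n}X_a\otimes X_a-g$ satisfies $|T|\le C|P_f-I|$. With $q$ the Poisson function of $y$, put $\Psi_a=\langle\nabla q,X_a\rangle$ and $Y_a=\nabla\Psi_a-X_a$. By \eqref{poisson},
\[
\int\big||\Psi|^2-d_y^2\big|+\int|Y|^2\le C\mathcal A.
\]
Using $\Delta q=n$, we compute
\[
\langle X_a,Y_a\rangle=\dv(T\nabla q)-\tr T+O(|\mathbf c|).
\]
Off a subset of $B(y,2)$ of volume $C\mathcal A$, the maximal function of $|Y|^2$ is at most one. On the remaining set $\Psi$ is $C$-Lipschitz and
\[
\det d\Psi=1+\langle X_a,Y_a\rangle+O(|P_f-I|+|Y|^2).
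\]
Extend $\Psi$ from this set to a $C$-Lipschitz map $\tilde\Psi$ on $B(y,2)$. Then $|\tilde\Psi|^2-d_y^2$ is $O(\mathcal A)$ in $L^1$, and hence uniformly small. So $\tilde\Psi$ has a degree over the unit ball of $\R^n$, and
\[
\deg\tilde\Psi=\int\varphi(|\tilde\Psi|)\det d\tilde\Psi=\int\varphi(d_y)\big(1+\langle X_a,Y_a\rangle\big)+O(\mathcal A)=v(y,1)+O(\mathcal A).
\]
The degree is an integer close to one, so it equals one. This proves \eqref{degree} and \eqref{decay}.

Let $\mathcal I$ be the supremum of $v(y,s)^{-1/2}s^{-k}\int_{\Omega_s\cap B(y,s)}R$ over pairs with $y\in\Omega_s$ and $d(x,y)+Ks\le K$. It is finite because $M$ is smooth. Cover $\Omega_1\cap\mathcal D$ by balls $B(y_i,5s_i)$ as in \eqref{stop}, with $y_i\in\Omega_1$. We claim that
\begin{equation}\label{each}
\int_{\Omega_1\cap B(y_i,5s_i)}R\le(C\mathcal I+C_\epsilon)\,v^{-1/2}v_is_i^{k+\gamma}.
\end{equation}
If $v_i\le\epsilon$, the definition of $\Omega_1$ gives $v_i\ge cvs_i^{-3/4}$, and \eqref{each} follows from the definition of $\mathcal I$. Otherwise let $\rho\le1$ be the largest radius with $v(y_i,\rho)\ge\epsilon$. The same growth condition gives $\rho^{-3/8}\le Cv^{-1/2}$. Then \eqref{each} follows from theorem \ref{xu} and \eqref{decay}. Summing with \eqref{stop}, we get
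\begin{equation}\label{deg}
\int_{\Omega_1\cap\mathcal D}R\le(C\mathcal I+C_\epsilon)E(f)v^{1/2}.
\end{equation}

It remains to bound $\mathcal I$. For pairs with $v>\epsilon$, use theorem \ref{xu}. Every other pair in the supremum has a chart $f$, and we rescale it to radius one. Apply \eqref{reilly} to the unit normal of the $\nabla f_a$, with $\chi$ a spatial cutoff times a cutoff of $|P_f-I|$. This bounds the integral of $R$ over the unit ball minus $\mathcal D$ by $Cv$. Together with \eqref{deg} at that pair, it gives $\mathcal I\le C_\epsilon+C\epsilon_1\mathcal I$. So $\mathcal I\le C_\epsilon$ once $\epsilon_1(n)$ is small. The first assertion of the lemma follows by covering, and the last from \eqref{deg}.
\end{proof}

\end{document}
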